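\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Cw}{Cw}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wcon}{wcon}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\dom}{dom}
\newcommand\tuple[1]{\langle #1\rangle}
\newcommand\pair[2]{\tuple{#1,#2}}
\newcommand\set[1]{\{#1\}}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\one{\mathbf 1}
\newcommand\id{\mathrm{id}}
\renewcommand\phi{\varphi}
\renewcommand\emptyset{\varnothing}

\begin{document}
\title[Representability by weak congruences]{Representability of finite lattices by weak congruences is $\Sigma^1_1$-complete}
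\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric, transitive, compatible relations of an algebra $A$ form its weak congruence lattice, $\Cw A$. A problem raised around 1990 asks for a characterization of the pairs $\pair La$ that are isomorphic to $\pair{\Cw A}{\Delta_A}$ for some algebra $A$, where $\Delta_A$ is the diagonal relation. We give a negative solution: already for finite lattices of bounded length, this property is $\Sigma^1_1$-complete. In particular, it is undecidable, and no recursively enumerable list of first-order or higher-order lattice conditions describes it.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical background}
Every algebraic lattice is a subalgebra lattice by Birkhoff and Frink~\cite{BF}, and it is a congruence lattice by Gr\"atzer and Schmidt~\cite{GS}. The lattice $\Cw A$ of weak congruences of an algebra $A$, see Vojvodi\'c and \v Se\v selja~\cite{VS}, contains both of these lattices: the principal ideal of the diagonal $\Delta_A$ is isomorphic to $\Sub A$, and its principal filter is $\Con A$. If $a$ is an element of a lattice $L$ and some isomorphism $L\to\Cw A$ sends $a$ to $\Delta_A$, then the pair $\pair La$ is \emph{representable}; one also says that $a$ is \emph{$\Delta$-suitable}. The \emph{weak congruence lattice representation problem} is to characterize the representable pairs; see the monograph of \v Se\v selja and Tepav\v cevi\'c~\cite{book}.

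The case $a=0$ follows from \cite{GS} by naming all elements with constants. Plo\v s\v cica~\cite{Pl} solved the concrete version, in which the relations themselves are given. For the abstract problem, the closest earlier results we know of are the necessary conditions of Stepanovi\'c and Tepav\v cevi\'c~\cite{ST} and the sufficient conditions of \v Se\v selja, Stepanovi\'c, and Tepav\v cevi\'c~\cite{SST}. The problem is listed as open in Tepav\v cevi\'c~\cite{Tep}.

Some other representation problems have been settled by undecidability. We mention Hirsch and Hodkinson~\cite{HH} on finite relation algebras, and the recent preprint~\cite{OAI} on congruence lattices of \emph{finite} algebras. In our problem, neither the size nor the similarity type of $A$ is restricted.

\subsection{Terminology}
A \emph{weak congruence} of $A$ is a subuniverse of $A^2$ that is symmetric and transitive. The empty set is a subuniverse if there are no nullary operations. We write $\wcon(U)$ for the weak congruence generated by $U\subseteq A^2$, and $\con(x,y)$ for the congruence generated by $\pair xy$. Maps are composed from right to left, and $[g,h]=g^{-1}h^{-1}gh$ in groups.

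Finite structures are identified with their codes in $\NN=\set{0,1,\dots}$. A subset of $\NN$ is $\Sigma^1_1$ if it is defined by an arithmetical formula preceded by an existential quantifier over functions $\NN\to\NN$. It is \emph{$\Sigma^1_1$-complete} if, in addition, every $\Sigma^1_1$ set is many-one reducible to it. Such a set is not arithmetical, nor even hyperarithmetical; see Rogers~\cite[Chapter 16]{Rog}.

\subsection{Our result}
The following theorem determines the exact complexity of the problem for finite lattices.

\begin{theorem}\label{thmmain}\
\begin{enumeratei}
\item\label{maina} The set of representable pairs $\pair La$ with $L$ finite is $\Sigma^1_1$.
\item\label{mainb} There is a constant $\ell$ with the following property. For each $\Sigma^1_1$ set $S\subseteq\NN$, some algorithm computes from $n\in\NN$ a finite lattice $L_n$ of length at most $\ell$ and an element $a_n\in L_n$ such that $\pair{L_n}{a_n}$ is representable if and only if $n\in S$.
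\end{enumeratei}
Thus, representability of finite pairs is $\Sigma^1_1$-complete.
\end{theorem}

Whether a sentence holds in a finite structure is decidable, so we obtain the following consequence.

\begin{corollary}
Let $\Phi$ be a recursively enumerable, or just arithmetical, set of first-order or higher-order sentences about a lattice with a distinguished element. Then the representable finite pairs are neither those satisfying all members of $\Phi$, nor those satisfying at least one member of $\Phi$.
\end{corollary}

Hence no effectively given list of necessary conditions of this kind is sufficient, and no such list of sufficient conditions is exhaustive. The quantification over infinite objects in the definition of representability cannot be eliminated.

\subsection{Method}
Our first step resembles the quasi-coloring method by which Cz\'edli~\cite{Cz}, building on Gr\"atzer~\cite{Gr}, represents ordered sets by principal lattice congruences. One colors pairs by the elements of the ordered set to be represented, inserts a gadget for each required inequality, and gives the greatest color to all unintended pairs. In Section~\ref{secglue}, we borrow the language of colorings and use operations, rather than sublattices, as gadgets. The construction allows us to store a finite commutative diagram of algebras in one finite lattice. The underlying amalgam resembles a P\l onka sum~\cite{Plonka}, and homomorphisms are recovered from common complements, as in von Staudt's coordinatization.

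Second, in Section~\ref{secint}, we find a finite diagram that forces a group of automorphisms to be infinite cyclic, with a prescribed generator. This is the step that takes us beyond first-order conditions.

Third, in Section~\ref{secan}, we encode $\Sigma^1_1$ sets by the existence of central extensions. Here we use the embedding techniques of Higman, Neumann, and Neumann~\cite{HNN} and Higman~\cite{Hig}. Coding trees in abelian groups is a known technique; see, for example, Riggs~\cite{Riggs}.

\section{Colorings and schemes}
\subsection{What the lattice of weak congruences determines}\label{subdict}
Each $\theta\in\Cw A$ is a congruence on the subuniverse $\dom\theta=\set{x:\pair xx\in\theta}$. The map $D\mapsto\Delta_D$ is an isomorphism from $\Sub A$ onto the principal ideal of $\Delta_A$. The square $D^2$ is the largest $\theta$ with $\theta\cap\Delta_A=\Delta_D$, and its principal ideal is $\Cw D$. Therefore, statements on inclusions, meets, and joins of subuniverses, their squares, and weak congruences are statements on the abstract pair $\pair{\Cw A}{\Delta_A}$.

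An algebra is \emph{pointed} if it has no nullary operations and it has an element $o$ such that $\set o$ is its least nonempty subuniverse. Equivalently, $\Sub A$ has a least nonzero element $O$, and $O^2=\Delta_O$. Homomorphisms between pointed algebras preserve $o$.

For a homomorphism $\phi\colon X\to Y$, let $\phi^*\colon\Cw Y\to\Cw X$ be the preimage map. It determines both the kernel and the image of $\phi$, since
\begin{equation}\label{kerim}
\ker\phi=\phi^*(\Delta_Y),\text{ and }\phi(X)^2\text{ is the least }\theta\text{ with }\phi^*(\theta)=X^2.
\end{equation}

Adapting the concept used in \cite{Cz}, we call a surjective map $\gamma$ from the set of subsets of $A^2$ onto an ordered set $H$ a \emph{coloring} of $A$ if, for all $U,V\subseteq A^2$,
\begin{itemize}
\item[(C1)] $\gamma(U)\leq\gamma(V)$ implies $\wcon(U)\subseteq\wcon(V)$;
\item[(C2)] $\wcon(U)\subseteq\wcon(V)$ implies $\gamma(U)\leq\gamma(V)$.
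\end{itemize}
A coloring clearly restricts to an isomorphism $\Cw A\to H$.

\subsection{Schemes}
Our auxiliary structures are the following finite descriptions of commutative diagrams.

\begin{definition}
A \emph{scheme} consists of
\begin{itemize}
\item a finite directed graph with at least four arrows, where loops and multiple arrows are allowed;
\item finitely many equations $p=q$, where $p$ and $q$ are possibly empty directed paths with the same beginning and the same end;
\item a finite lattice $L_v$ and an element $d_v\in L_v$ for each vertex $v$;
\item a zero-preserving map $e^*\colon L_v\to L_u$ for each arrow $e\colon u\to v$.
\end{itemize}
A \emph{realization} of the scheme consists of pointed algebras $X_v$ of a common type, homomorphisms $\phi_e\colon X_u\to X_v$ satisfying the equations, and isomorphisms $\pair{L_v}{d_v}\cong\pair{\Cw X_v}{\Delta_{X_v}}$ that turn each $e^*$ into $\phi_e^*$.
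\end{definition}

For a path $p$, the composite maps along $p$ are denoted by $p^*$ and $\phi_p$. A scheme is \emph{simplicial} if it has no loops, any two vertices are joined by at most one arrow (counting both directions), and each equation is a \emph{triangle}, that is, it equates a path $u\to v\to w$ with an arrow $u\to w$.

\begin{lemma}\label{lsimp}
From a scheme $\Sigma$, one can compute a simplicial scheme that uses the same lattices and is realizable if and only if $\Sigma$ is.
\end{lemma}

\begin{proof}
First, replace each arrow $e\colon u\to v$, in the equations as well, by a path $u\to v'\to v''\to v$. The two new vertices carry $\pair{L_v}{d_v}$, and the three arrows carry $e^*$, $\id$, and $\id$. This does not affect realizability, and it removes loops and multiple arrows.

Next, consider an equation $p=q$. We can assume that $p$ is nonempty, so its length $m$ is at least $3$. Let $w_0,w_1,\dots,w_k=w_0$ be the closed walk that follows $p$ and returns along $q$. For $1\leq i\leq k$, let $p_i$ be the final segment of $p$ (if $i\leq m$) or of $q$ (if $i\geq m$) leading from $w_i$ to $w_m$. Add new vertices $t_1,\dots,t_k,t$, all carrying $\pair{L_{w_m}}{d_{w_m}}$. With subscripts taken modulo $k$, add arrows $w_i\to t_i$ and $w_i\to t_{i+1}$ carrying $p_i^*$, and arrows $t_i\to t_{i+1}$ and $t_i\to t$ carrying $\id$. Replace $p=q$ by the triangles on
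\[
\set{w_{i-1},w_i,t_i},\quad\set{w_i,t_i,t_{i+1}},\quad\set{t_i,t_{i+1},t}\qquad(1\leq i\leq k).
\]
Doing so for every equation, we obtain a simplicial scheme.

A realization of the old scheme extends to the new one: put $X_{w_m}$ at the new vertices, and put $\phi_{p_i}$ and $\id$, respectively, on the new arrows. The triangle on $\set{w_0,w_1,t_1}$ commutes because $\phi_p=\phi_q$, and the others commute by definition.

Conversely, take a realization of the new scheme. By the second and third kinds of triangles, the paths $w_i\to t_i\to t$ and $w_i\to t_{i+1}\to t$ give the same homomorphism $\alpha_i$. The triangles of the first kind yield $\alpha_m\phi_p=\alpha_k=\alpha_m\phi_q$. The arrows of $w_m\to t_m\to t$ carry identity maps, so $\alpha_m$ is injective by \eqref{kerim}. Thus $\phi_p=\phi_q$.
\end{proof}

\section{Gluing a scheme into one algebra}\label{secglue}
In this section, $\Sigma$ is a simplicial scheme with vertex set $V$. We say that an algebra $B$ \emph{displays} $\Sigma$ if there are nonempty subuniverses $B_v$ and $K_e$ and weak congruences $\theta_e$, indexed by the vertices and arrows, such that the following hold.
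\begin{itemize}
\item[(A1)] $B$ is pointed.
\item[(A2)] For each $v$, there is an isomorphism $\pair{L_v}{d_v}\cong\pair{\Cw B_v}{\Delta_{B_v}}$; we use it to identify these lattices in (A4).
\item[(A3)] For each arrow $e\colon u\to v$, we have $\dom\theta_e=B_v\vee K_e\supseteq B_u$, $K_e^2\subseteq\theta_e$, and $\theta_e\cap B_v^2=\Delta_{B_v}$.
\item[(A4)] For each arrow $e\colon u\to v$ and each $\theta\in\Cw(B_v\vee K_e)$ with $K_e^2\subseteq\theta$, we have $\theta\cap B_u^2=e^*(\theta\cap B_v^2)$.
\item[(A5)] If $e,e',e''$ are the arrows of a triangle ending at $w$, then $(\theta_e\vee\theta_{e'}\vee\theta_{e''})\cap B_w^2=\Delta_{B_w}$.
\end{itemize}
By Subsection~\ref{subdict}, this is a property of $\pair{\Cw B}{\Delta_B}$. Its lattice-theoretic translation can be tested in any finite pair $\pair La$; if a largest element required by the translation does not exist, then the test fails.

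\begin{lemma}\label{ldecode}
If some algebra displays $\Sigma$, then $\Sigma$ is realizable.
\end{lemma}

\begin{proof}
The subalgebras $B_v$ are pointed. Let $e\colon u\to v$ be an arrow. The elements that are $\theta_e$-related to an element of $B_v$ form a subuniverse. It includes $B_v$, and it includes $K_e$ since $o\in K_e\cap B_v$. Hence, by (A3), each $\theta_e$-class meets $B_v$ in exactly one element. This gives a retraction $r_e\colon B_v\vee K_e\to B_v$ with kernel $\theta_e$ and with $r_e(K_e)=\set o$. Let $\phi_e$ be its restriction to $B_u$.

For a nonempty $\eta\in\Cw B_v$, applying (A4) to $r_e^*(\eta)$ gives $\phi_e^*(\eta)=e^*(\eta)$. This equality is trivial for $\eta=\emptyset$. Finally, the two images of an element along the two paths of a triangle are related by $\theta_e\vee\theta_{e'}\vee\theta_{e''}$, whence they are equal by (A5).
\end{proof}

Next, we define the set of colors, using $\Sigma$ alone. Take a new vertex $\infty$, and let $L_\infty$ be the two-element chain with top element $d_\infty$. The \emph{cells} are the singletons $\set v$ for $v\in V$, the vertex sets of the arrows and of the triangles, and $\Omega=V\cup\set\infty$. A nonempty intersection of cells is a cell. Each cell $\sigma$ has a \emph{last} vertex in the direction of the arrows; that of $\Omega$ is $\infty$ by definition. Let $L_\sigma$ and $d_\sigma$ be the data at the last vertex of $\sigma$.

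For cells $\sigma\subseteq\tau$, we define $e_{\sigma\tau}^*\colon L_\tau\to L_\sigma$ as follows. It is the identity map if the last vertices coincide. Otherwise, it is the map carried by the arrow between them if $\tau\neq\Omega$, and it is the map preserving $0$ and $1$ if $\tau=\Omega$.

Let $H$ consist of two symbols, $\bot_0$ and $\bot_1$, and of the triples $\tuple{\sigma,\eta,i}$ such that $\sigma$ is a cell, $0\neq\eta\in L_\sigma$, $i\in\set{0,1}$, and
\begin{itemize}
\item if $i=0$, then $\eta\leq d_\sigma$;
\item if $|\sigma|=1$, then $\eta$ is not an atom, and $\eta\leq d_\sigma$ implies $i=0$.
\end{itemize}
We put $\bot_0<\bot_1$ below all triples, and we let
\begin{equation}\label{ordH}
\tuple{\sigma,\eta,i}\leq\tuple{\tau,\zeta,j}\iff\sigma\subseteq\tau,\ \ \eta\leq e_{\sigma\tau}^*(\zeta),\ \text{ and }\ i\leq j.
\end{equation}
Let $a_H=\tuple{\Omega,d_\infty,0}$. The finite structure $\pair H{a_H}$ is computable from $\Sigma$. We do not claim that it is a lattice when $\Sigma$ is not realizable.

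\begin{lemma}\label{lglue}
If $\Sigma$ is realizable, then there is an algebra $A$ that displays $\Sigma$ and satisfies $\pair{\Cw A}{\Delta_A}\cong\pair H{a_H}$.
\end{lemma}

\begin{proof}
Take a realization, and identify $L_v$ with $\Cw X_v$. We can assume that any two of the $X_v$ have exactly the element $o$ in common. Let $X_\infty=\set o$. For a cell $\sigma$, let $X_\sigma$ be the algebra at its last vertex. For $\sigma\subseteq\tau$, we have a homomorphism $\phi_{\sigma\tau}\colon X_\sigma\to X_\tau$ with $\phi_{\sigma\tau}^*=e_{\sigma\tau}^*$; it is the identity map, some $\phi_e$, or the map onto $X_\infty$.

For each arrow $e$, take a new element $k_e$, called a \emph{marker}. Put
\[
A_\sigma=\bigcup_{v\in\sigma}X_v\ \cup\ \set{k_e:\text{both ends of }e\text{ are in }\sigma},\qquad A=A_\Omega.
\]
Define $r_\sigma\colon A_\sigma\to X_\sigma$ by sending the markers to $o$ and using $\phi_{\set v\sigma}$ on $X_v$, for $v\in\sigma\cap V$. This map fixes $X_\sigma$ pointwise. Since the triangles commute,
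\begin{equation}\label{rcomm}
r_\tau(x)=\phi_{\sigma\tau}(r_\sigma(x))\quad\text{for }\sigma\subseteq\tau\text{ and }x\in A_\sigma.
\end{equation}
If a set, tuple, or relation involves an element other than $o$, then there is a least cell $\sigma$ such that all the elements involved lie in $A_\sigma$. We call this cell its \emph{support}.

We equip $A$ with three kinds of operations. The first is the unary constant operation with value $o$. Second, for each basic operation $f$ of the realization, we put $f(o,\dots,o)=o$ and
\[
f(x_1,\dots,x_m)=f^{X_\sigma}(r_\sigma(x_1),\dots,r_\sigma(x_m))\quad\text{if }\tuple{x_1,\dots,x_m}\text{ has support }\sigma.
\]
Third, whenever a tuple $\vec x=\tuple{x_1,\dots,x_m}$ has support $\sigma$ and $y\in A_\sigma$ satisfies $r_\sigma(y)=r_\sigma(x_1)$, we add the $m$-ary \emph{gadget}
\[
g_{\vec x,y}(\vec z\,)=\begin{cases}y,&\text{if }\vec z=\vec x,\\ z_1,&\text{otherwise.}\end{cases}
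\]
Each $A_\tau$ is a subuniverse. By \eqref{rcomm}, we have $r_\tau(g_{\vec x,y}(\vec z\,))=r_\tau(z_1)$ for $\vec z\in A_\tau^m$. In particular, the gadgets are projections on $X_v=A_{\set v}$. So $X_v$ has the same weak congruences as a subalgebra of $A$ as it had originally. Using \eqref{rcomm} for the operations $f$ too, we see that each $r_\tau$ is a homomorphism. Hence the relations
\[
\rho(\sigma,\eta,1)=r_\sigma^*(\eta),\quad\rho(\sigma,\eta,0)=r_\sigma^*(\eta)\cap\Delta_A,\quad\rho(\bot_0)=\emptyset,\quad\rho(\bot_1)=\set{\pair oo},
\]
indexed by the elements of $H$, are weak congruences of $A$.

Let $\gamma(\emptyset)=\bot_0$ and $\gamma(\set{\pair oo})=\bot_1$. For any other $U\subseteq A^2$, let $\gamma(U)=\tuple{\sigma,\eta,i}$, where $\sigma$ is the support of $U$, $\eta\in\Cw X_\sigma$ is generated by $r_\sigma(U)$, and $i=0$ exactly when $U\subseteq\Delta_A$. Then $\gamma(U)\in H$ and $U\subseteq\rho(\gamma(U))$.

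For $h=\tuple{\sigma,\eta,i}\in H$, the support of $\rho(h)$ is $\sigma$. Indeed, if $|\sigma|=1$, then $\eta\neq\set{\pair oo}$. If $|\sigma|>1$, then $\dom\rho(h)$ contains all markers of $A_\sigma$, and these have support $\sigma$; for $\sigma=\Omega$, we use that there are at least four arrows. Furthermore, $r_\sigma$ maps $\rho(h)$ onto $\eta$, and $\rho(h)\subseteq\Delta_A$ if and only if $i=0$. These three facts, together with \eqref{ordH} and \eqref{rcomm}, give
\begin{equation}\label{rhoord}
\gamma(\rho(h))=h,\qquad\text{and}\qquad\rho(h)\subseteq\rho(h')\iff h\leq h',
\end{equation}
for all $h,h'\in H$. Thus $H$ is an ordered set and $\gamma$ is surjective. Both (C1) and (C2) will follow from \eqref{rhoord} once we show that
\begin{equation}\label{gen}
\wcon(U)=\rho(\gamma(U))\quad\text{for all }U\subseteq A^2.
\end{equation}

Only ``$\supseteq$'' needs proof, and we can assume that $\gamma(U)=\tuple{\sigma,\eta,i}$. Let $\theta=\wcon(U)$ and $D=\dom\theta\subseteq A_\sigma$. Pick a tuple $\vec w$ of elements of $D$ with support $\sigma$. Suppose that $z\in D$, $y\in A_\sigma$, and $r_\sigma(y)=r_\sigma(z)$. The gadget $g_{\tuple{z,\vec w},y}$ shows that $y\in D$. If $i=1$, then we pick $\pair x{x'}\in U$ with $x\neq x'$. The gadget $g_{\tuple{z,x,\vec w},y}$ maps $\tuple{z,x,\vec w}$ to $y$ and $\tuple{z,x',\vec w}$ to $z$, so $\pair yz\in\theta$.

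Thus $D$ is a union of classes of $\ker r_\sigma$, and $\theta$ collapses each of these classes if $i=1$. For both values of $i$, it follows first that $r_\sigma(U)\subseteq\theta$, then that $\eta\subseteq\theta$, and finally that $\rho(\sigma,\eta,i)\subseteq\theta$. This proves \eqref{gen}. So $\gamma$ is a coloring, and clearly $\gamma(\Delta_A)=a_H$.

It remains to show that $A$ displays $\Sigma$. Let $B_v=X_v$; then (A1) and (A2) hold. For $e\colon u\to v$ and $\sigma=\set{u,v}$, let $K_e=r_\sigma^{-1}(o)$ and $\theta_e=\ker r_\sigma$. The subuniverse $X_v\vee K_e$ has support $\sigma$. Hence it is a union of $\theta_e$-classes, and it equals $A_\sigma$. This gives (A3). A relation $\theta$ as in (A4) contains $\pair o{k_e}$, so $\theta=r_\sigma^*(\eta)$ for some $\eta$, by \eqref{gen}. Its restrictions to $X_v$ and $X_u$ are $\eta$ and $\phi_e^*(\eta)$, which proves (A4). Finally, if $\tau$ is the cell of a triangle, then the three relations in (A5) are included in $\ker r_\tau$, whose restriction to $X_\tau$ is the diagonal.
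\end{proof}

We can now reduce realizability to representability.

\begin{lemma}\label{lreduce}
From an arbitrary scheme whose lattices have at most $c\geq2$ elements, one can compute a finite pair $\pair La$, with $L$ of length at most $8c+1$, that is representable if and only if the scheme is realizable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lsimp}, we can assume that the scheme is simplicial. Compute $\pair H{a_H}$, and test whether it is a lattice satisfying the translation of (A1)--(A5). If so, output it. Otherwise, output the three-element chain with $a$ its top. The latter pair is not representable, since $\Delta_A=A^2$ implies $|{\Cw A}|\leq2$.

If the scheme is realizable, then the test succeeds and the output is representable by Lemma~\ref{lglue}. If the output is representable, then the test has succeeded, and a representing algebra displays the scheme. So Lemma~\ref{ldecode} applies. Finally, a chain in $H$ involves at most four cells, whence it has at most $2+4\cdot2c$ elements.
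\end{proof}

\section{Forcing an infinite cyclic group}\label{secint}
We write quadruples of digits without commas, and we let
\[
\Pi=\set{0000,\ 0011,\ 0111,\ 0112}\subseteq\ZZ^4.
\]
The hypotheses of the next lemma concern finitely many subuniverses, while its conclusion is an infinite disjunction.

\begin{lemma}\label{lrigid}
Let $M$ be a pointed algebra generated by each of its elements other than $o$, and let $\id\neq b\in\Aut M$. For $p\in\Pi$, put
\[
M_p=\set{\tuple{b^{p_1}x,b^{p_2}x,b^{p_3}x,b^{p_4}x}:x\in M},
\]
and let $E$ be the join of these four subuniverses of $M^4$. Assume that
\begin{enumerate}[\upshape(a)]
\item every subuniverse of $E$ with more than one element is the join of some of the $M_p$;
\item $M_{0111}\subseteq M_{0000}\vee M_{0112}$.
\end{enumerate}
Then $b$ is of infinite order. Furthermore, if $g\in\Aut M$ commutes with $b$, and $\pair x{gx}\in\con(x,bx)$ for some $x\neq o$, then $g$ is a power of $b$.
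\end{lemma}

\begin{proof}
Let $\Gamma=\set{\pair w{bw}:w\in M}$. The projection $R$ of $E$ to the first two coordinates is the subuniverse of $M^2$ generated by $\Delta_M\cup\Gamma$. By (a), its subuniverses with more than one element are among $\Delta_M$, $\Gamma$, and $R$. Hence
\begin{equation}\label{Rgen}
\text{every pair in }R\setminus(\Delta_M\cup\Gamma)\text{ generates }R.
\end{equation}
Let $\preceq$ be the transitive closure of $R$. It is a compatible quasiordering, it is preserved by $b$ and $b^{-1}$, and $w\preceq bw$ for all $w$. We claim that, for every unary polynomial $h$ of $M$,
\begin{equation}\label{stay}
h(w)=h(bw)\ \text{ and }\ w\preceq w'\quad\text{imply}\quad h(w)=h(w')=h(bw').
\end{equation}
By induction, it suffices to deal with $\pair w{w'}\in R$. For such a pair, $\tuple{w,w',bw,bw'}\in E$, since this condition defines a subuniverse of $M^2$ that includes $\Delta_M$ and $\Gamma$. As $E$ contains the constant quadruples, $\tuple{h(w),h(w'),h(bw),h(bw')}$ belongs to the subuniverse $\set{\vec z\in E:z_1=z_3}$. This subuniverse includes no $M_p$ other than $M_{0000}$, because $b\neq\id$. By (a), it equals $M_{0000}$, and \eqref{stay} follows.

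Fix $x\neq o$. By (b), some binary term $t$ maps the generators $\tuple{bx,bx,bx,bx}$ of $M_{0000}$ and $\tuple{x,bx,bx,b^2x}$ of $M_{0112}$ to $\tuple{x,bx,bx,bx}$. Reading the coordinates and using $b^{-1}$, we obtain
\[
t(bz,z)=t(z,z)=t(z,bz)=z
\]
for $z=x$. Consequently, the same holds whenever $z$ is the image of $x$ under an automorphism commuting with $b$. For every such $z$, \eqref{stay} gives that
\begin{equation}\label{tmin}
z\preceq w\quad\text{implies}\quad t(w,z)=t(z,w)=z.
\end{equation}
If $b$ were of finite order, then we would have $bx\preceq x$, and so $x=t(bx,x)=bx$. This is impossible, since $x$ generates $M$ and $b\neq\id$.

Now let $g$ and $x$ be as in the lemma, and put $y=gx$. The pairs $\pair uv$ such that $u\preceq b^nv$ and $v\preceq b^nu$ for some $n\geq0$ form a congruence, which contains $\pair x{bx}$. Therefore, $b^{-n}x\preceq y\preceq b^nx$ for some $n$. For $k\in\ZZ$, let $e_k=t(b^kx,y)$. Then $\pair{e_k}{e_{k+1}}\in R$, and \eqref{tmin} yields
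\begin{equation}\label{ends}
e_k=b^kx\ \text{ for }k\leq-n,\qquad e_k=y\ \text{ for }k\geq n.
\end{equation}

Suppose, for contradiction, that $\pair{e_k}{e_{k+1}}\notin\Delta_M\cup\Gamma$ for some $k$. By \eqref{Rgen}, there is a unary term $s$ with $s(e_k)=s(e_{k+1})=x$. Applying \eqref{stay} to $h(w)=s(t(w,y))$, we obtain $s(e_m)=x$ for all $m\geq k$. Thus $g(s(x))=s(y)=x$; in particular, $s(x)\neq o$. For large $m$, we have $y\preceq b^my$ and $b^kx\preceq b^my$, so $e_k\preceq t(b^kx,b^my)=b^kx$. Hence
\[
g(s(x))=x=s(e_k)\preceq s(b^kx)=b^k(s(x)).
\]
The subuniverse $\set{w:gw\preceq b^kw}$ therefore contains the generator $s(x)$, and it equals $M$. Thus $y\preceq b^kx\preceq b^{k+1}x$, and \eqref{tmin} gives $e_k=y=e_{k+1}$, a contradiction.

Consequently, $e_{k+1}\in\set{e_k,be_k}$ for all $k$. By \eqref{ends}, $gx=b^jx$ for some $j$. Since $x$ generates $M$, we conclude that $g=b^j$.
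\end{proof}

Next, we construct many algebras to which Lemma~\ref{lrigid} applies. For $w\in\ZZ^4$ and $k\in\ZZ$, let $w+k$ be obtained by adding $k$ to each coordinate. Put $W=\set{p+k:p\in\Pi,\ k\in\ZZ}$. Equivalently, $w\in W$ if and only if
\[
w_1\leq w_2\leq w_3\leq w_4,\quad w_3\leq w_1+1,\quad w_4\leq w_2+1,\quad\text{and}\quad(w_1=w_3\Rightarrow w_3=w_4).
\]
This set is closed under the coordinatewise minimum $\wedge$. Indeed, the inequalities are clearly preserved. If $z=w\wedge w'$ and $z_1=z_3$, say $z_3=w_3$, then $w_1=w_3$, and so $z_4\leq w_4=z_3$. We consider $\ZZ$, $W$, and a singleton $\one$ as algebras with the operations $\wedge$, $y\mapsto y+1$, and $y\mapsto y-1$.

\begin{lemma}\label{lW}
The lattice $\Cw W$ is finite, and $\Cw\ZZ=\set{\emptyset,\Delta_\ZZ,\ZZ^2}$.
\end{lemma}

\begin{proof}
Up to symmetry and translation, a pair in $W^2$ is of the form $\pair p{p'+k}$ with $p,p'\in\Pi$ and $k\geq0$. If $k\geq3$, then taking meets with $p+1$ turns it into $\pair p{p+1}$. Hence it generates the same weak congruence as $\set{\pair p{p+1},\pair p{p'}}$ does. So only finitely many weak congruences are generated by single pairs, and $\Cw W$ is finite. Similarly, in $\ZZ$, a pair $\pair0k$ with $k\geq1$ yields $\pair01$, which generates $\ZZ^2$.
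\end{proof}

Assume that
\begin{equation}\label{ext}
\begin{aligned}
&\lambda\colon G\to P\text{ is a group homomorphism whose kernel is}\\
&\text{generated by a central element }b\text{ of infinite order.}
\end{aligned}
\end{equation}
Choose a set $J$ of representatives of the cosets $\lambda(G)h$ in $P$. Let $Q=G\times J$, with $G$ acting by left multiplication on the first coordinate. This action is free. The map $\nu\colon Q\to P$, $\pair gh\mapsto\lambda(g)h$, is surjective, its fibers are the $\tuple b$-orbits, and $\nu(gq)=\lambda(g)\nu(q)$.

Let $\mathcal M$ be the set of all maps $\mu\colon Q\to Q$ that commute with the action of $G$ and satisfy $\nu(\mu q)=\nu(q)h$ for some $h\in P$ independent of $q$. We have that
\begin{equation}\label{trans}
\text{for all }q,q'\in Q\text{, some }\mu\in\mathcal M\text{ maps }q\text{ to }q'.
\end{equation}
To see this, let $h=\nu(q)^{-1}\nu(q')$, and choose representatives of the $G$-orbits, with $q$ among them. Send $q$ to $q'$, send every other representative $q_0$ into $\nu^{-1}(\nu(q_0)h)$, and extend this map equivariantly.

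For $Y\in\set{\ZZ,W,\one}$, let $Y^\sharp$ consist of an element $o$ and of the classes $[q,y]$ of $Q\times Y$ under the identifications $[b^kq,y]=[q,y+k]$, $k\in\ZZ$. For each $q$, the map $y\mapsto[q,y]$ is injective; its image is called a \emph{fiber}. The operations of $Y^\sharp$ are the unary constant $o$, the unary operations $\mu[q,y]=[\mu q,y]$, $\mu o=o$ for $\mu\in\mathcal M$, and the binary operation
\[
[q,y]\wedge[q,y']=[q,y\wedge y'],\qquad z\wedge z'=o\ \text{ if no fiber contains both }z\text{ and }z'.
\]
This algebra is pointed. The group $G$ acts on it by the automorphisms $[q,y]\mapsto[gq,y]$. We identify $\one^\sharp$ with $P\cup\set o$ by means of $\nu$; then left multiplications by elements of $P$ are automorphisms of $\one^\sharp$. A homomorphism $\phi\colon Y\to Y'$ induces the homomorphism $\phi^\sharp\colon[q,y]\mapsto[q,\phi(y)]$. All these maps fix $o$. For $D\in\Sub Y$ and $\eta\in\Cw Y$, put
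\begin{align*}
D^\sharp&=\set o\cup\set{[q,y]:q\in Q,\ y\in D},\\
\eta^\sharp&=\set{\pair oo}\cup\set{\pair{[q,y]}{[q,y']}:q\in Q,\ \pair y{y'}\in\eta}.
\end{align*}

\begin{lemma}\label{lsharp}
The weak congruences of $Y^\sharp$ are $\emptyset$, the relations $\eta^\sharp$ for $\eta\in\Cw Y$, and the squares $(D^\sharp)^2$ for $\emptyset\neq D\in\Sub Y$. With this parametrization, the finite pairs $\pair{\Cw Y^\sharp}{\Delta_{Y^\sharp}}$ and the maps $(\phi^\sharp)^*$ do not depend on the data in \eqref{ext}. The automorphisms coming from $G$ and $P$ fix every weak congruence.
\end{lemma}

\begin{proof}
The relations listed are pairwise distinct weak congruences. Let $\emptyset\neq\theta\in\Cw Y^\sharp$. By \eqref{trans}, the relation $\eta=\set{\pair y{y'}:\pair{[q,y]}{[q,y']}\in\theta}$ does not depend on $q$. Comparing $q$ with $b^{\pm1}q$, we see that $\eta$ is preserved by translations, and so $\eta\in\Cw Y$. With $D=\dom\eta$, we have $\eta^\sharp\subseteq\theta\subseteq(D^\sharp)^2$.

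If $\theta\neq\eta^\sharp$, then $\theta$ relates some $z=[q,y]$ to an element $z'$ outside its fiber. Hence $\pair zo=\pair{z\wedge z}{z\wedge z'}\in\theta$. By \eqref{trans}, $\theta$ relates $[q',y+k]$ to $o$ for all $q'$ and $k$. For $y'\in D$ and large $k$, we have $y'\wedge(y+k)=y'$. Thus $\theta$ relates $[q',y']$ to $o$, and $\theta=(D^\sharp)^2$.

The inclusions among the listed relations are read off from their parameters, and $\Delta_{Y^\sharp}=(\Delta_Y)^\sharp$. The preimages of $\eta^\sharp$ and $D^\sharp$ under $\phi^\sharp$ are $(\phi^*(\eta))^\sharp$ and $(\phi^{-1}(D))^\sharp$. Finiteness follows from Lemma~\ref{lW}, and the last assertion is clear from the list.
\end{proof}

We shall use the following homomorphisms between $M=\ZZ^\sharp$, $N=\one^\sharp$, and $C=W^\sharp$:
\begin{equation}\label{maps}
\pi\colon M\to N,\qquad\iota_p\colon M\to C\ \ (p\in\Pi),\qquad\chi_j\colon C\to M\ \ (1\leq j\leq4).
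\end{equation}
They are induced by the map $\ZZ\to\one$, by $k\mapsto p+k$, and by $w\mapsto w_j$, respectively. Clearly, $\chi_j\iota_p=b^{p_j}$, and $\pi g=\lambda(g)\pi$ for $g\in G$. Lemmas~\ref{lW} and~\ref{lsharp}, together with $0111=1111\wedge0112$, give the following properties.
\begin{itemize}
\item[(P1)] $\Cw M$ is the chain $\emptyset\subset\set{\pair oo}\subset\Delta_M\subset\ker\pi\subset M^2$, and $\pi$ is surjective.
\item[(P2)] Every subuniverse of $C$ other than $\emptyset$ and $\set o$ is the join of some of the $\iota_p(M)$, and $\iota_{0111}(M)\subseteq\iota_{0000}(M)\vee\iota_{0112}(M)$.
\item[(P3)] $\ker\chi_1\neq\ker\chi_3$.
\end{itemize}
By \eqref{kerim}, these properties depend only on the three weak congruence lattices, their diagonals, and the preimage maps of \eqref{maps}.

\section{Reaching the $\Sigma^1_1$ sets}\label{secan}
Fix a $\Sigma^1_1$ set $S\subseteq\NN$. We first translate membership in $S$ into the solvability of an infinite system of linear equations over $\ZZ$.

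\begin{lemma}\label{label}
There is an abelian group $U$, given by generators $u_0,u_1,\dots$ and a recursively enumerable set of relations, such that $n\in S$ if and only if some homomorphism $f\colon U\to\ZZ$ satisfies $f(u_{2n})=1$.
\end{lemma}

\begin{proof}
Let $\sigma$ range over the nonempty finite sequences of natural numbers, and let $\sigma i$ denote $\sigma$ followed by $i$. By Kleene's normal form, see \cite[Chapter 16]{Rog}, there is a computable set $T$ of such sequences, closed under nonempty initial segments, such that $n\in S$ if and only if $\tuple n$ is \emph{extendible}, that is, it lies on an infinite branch of $T$. We can assume that, for each extendible $\sigma$, infinitely many of the $\sigma i$ are extendible. Indeed, we can let each entry after the first code a pair consisting of the original entry and an arbitrary number.

Let $\alpha_i=1$ if $i$ is a square, and $\alpha_i=0$ otherwise. This sequence is not eventually periodic, so the $2$-adic integer $\alpha=\sum_i\alpha_i2^i$ is irrational. Let $U$, written additively, have generators $x_\sigma$ and $y_{\sigma,i}$ and relations
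\begin{equation}\label{lin}
x_\sigma=0\ \ (\sigma\notin T),\qquad y_{\sigma,i}-2y_{\sigma,i+1}=\alpha_ix_\sigma+x_{\sigma i}\ \ (\text{all }\sigma\text{ and }i).
\end{equation}
List the generators computably so that $u_{2n}=x_{\tuple n}$.

Let $f\colon U\to\ZZ$ be a homomorphism. If $f(x_{\sigma i})=0$ for all $i$, then multiplying the relations by $2^i$ and summing them gives $f(y_{\sigma,0})=\alpha f(x_\sigma)$ in the $2$-adic integers. This forces $f(x_\sigma)=0$. Hence, if $f(x_{\tuple n})=1$, then we can extend $\tuple n$ indefinitely through sequences $\sigma$ with $f(x_\sigma)\neq0$. They all belong to $T$, so $n\in S$.

For the converse, we define $f$ by recursion on the length of $\sigma$, keeping $f(x_\sigma)=0$ for every non-extendible $\sigma$. Let $f(x_{\tuple n})$ be $1$ for $n\in S$ and $0$ otherwise. Suppose that $f(x_\sigma)$ is defined. If $\sigma$ is not extendible, then we send all $y_{\sigma,i}$ and $x_{\sigma i}$ to $0$. Otherwise, the set $I=\set{i:\sigma i\text{ is extendible}}$ is infinite. Let $f(y_{\sigma,i})=0$ for $i\in I$, and let $f(x_{\sigma i})=0$ for $i\notin I$. The relations \eqref{lin} with $i\notin I$ determine integer values $f(y_{\sigma,i})$, going downwards from the next member of $I$. Those with $i\in I$ then determine the values $f(x_{\sigma i})$. All relations are respected, so $f$ is a homomorphism.
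\end{proof}

From now on, $U$ is written multiplicatively. Let $F$ be the free group on $s_1$ and $s_2$, let $\tuple{s_4}$ be an infinite cyclic group, and put $v_k=s_1^{-k}s_2s_1^k$ for $k\in\NN$. In $U\times\tuple{s_4}\times F$, the elements $v_k$ freely generate a free subgroup. So do the elements $v_ku_k$, as the projection to $F$ shows. Hence we can form the HNN extension
\begin{equation}\label{hnn}
P_0=\bigl\langle U\times\tuple{s_4}\times F,\ s_3\ \big|\ s_3^{-1}v_ks_3=v_ku_k\ \ (k\in\NN)\bigr\rangle.
\end{equation}
The word $\widehat u_k=[v_k,s_3]$ has the value $u_k$ in $P_0$. Therefore, $P_0$ is generated by $s_1,\dots,s_4$, with a recursively enumerable set of defining relations. By Higman~\cite{Hig}, every finitely generated group with such a presentation embeds into a finitely presented group. Fix a finitely presented $P\supseteq P_0$ and a finite presentation of $P$ on generators $s_1,\dots,s_r$, the first four being those of $P_0$. This choice does not depend on $n$.

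\begin{lemma}\label{lgroup}
For $n\in\NN$, the following three conditions are equivalent.
\begin{enumeratei}
\item $n\in S$.
\item There are a group $G$, elements $b,s_1,\dots,s_4\in G$, and a homomorphism $\lambda\colon G\to P$ such that \eqref{ext} holds, $\lambda(s_i)=s_i$ for $i\leq4$, and $[\widehat u_{2n},s_4]=b$ in $G$.
\item Condition \textup{(ii)} holds with some quotient group of $P$ in place of $P$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Assume (i), and take $f$ from Lemma~\ref{label}. Let $\tuple b$ be infinite cyclic, and form the semidirect product $K=(U\times\tuple b)\rtimes\tuple{s_4}$ in which $b$ is central and $s_4^{-1}us_4=ub^{f(u)}$ for $u\in U$. In $K\times F$, the assignments $b\mapsto b$ and $v_k\mapsto v_ku_k$ define an isomorphism between two subgroups, each being the direct product of $\tuple b$ and a free group. Let $G$ be the corresponding HNN extension, with stable letter $s_3$. The element $b$ is central in $G$. It is of infinite order, since a group embeds into its HNN extensions~\cite{HNN}. Comparing presentations, we see that $G/\tuple b=P_0\subseteq P$; this defines $\lambda$. Finally, $[\widehat u_{2n},s_4]=[u_{2n},s_4]=b$. So (ii) holds, and (ii) trivially implies (iii).

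Assume (iii). For $u\in U$, the image of $u$ in the quotient of $P$ is of the form $\lambda(\widetilde u)$, since $u$ is a word in $s_1,\dots,s_4$. As $u$ commutes with $s_4$ in $P$, we have $[\widetilde u,s_4]=b^{f(u)}$ for a unique integer $f(u)$. Since $b$ is central, $f(u)$ does not depend on the choice of $\widetilde u$, and $f\colon U\to\ZZ$ is a homomorphism. We have $f(u_{2n})=1$, whence $n\in S$ by Lemma~\ref{label}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We begin with part~\eqref{mainb}. For $n\in\NN$, we define a scheme $\Sigma_n$ with three vertices, $\mathsf M$, $\mathsf N$, and $\mathsf C$. They carry the finite pairs that Lemma~\ref{lsharp} associates with $\ZZ$, $\one$, and $W$, respectively. There are arrows $\pi$, $\iota_p$, and $\chi_j$ as in \eqref{maps}, carrying the preimage maps given by the same lemma. There are loops $b,s_1,\dots,s_4$ at $\mathsf M$ and loops $\bar s_1,\dots,\bar s_r$ at $\mathsf N$, and each of them has a second loop as its formal inverse. All loops carry identity maps. The equations say that
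\begin{itemize}
\item[(E1)] each loop and its formal inverse are inverse to each other;
\item[(E2)] $b$ commutes with $s_1,\dots,s_4$, and $[\widehat u_{2n},s_4]=b$;
\item[(E3)] $\bar s_1,\dots,\bar s_r$ satisfy the defining relations of $P$;
\item[(E4)] $\pi b=\pi$, and $\pi s_i=\bar s_i\pi$ for $i\leq4$;
\item[(E5)] $\chi_j\iota_p=b^{p_j}$ for $p\in\Pi$ and $j\leq4$.
\end{itemize}
Only one equation depends on $n$, and $\Sigma_n$ is computable from $n$. Its lattices depend neither on $n$ nor on $S$. By Lemma~\ref{lreduce}, it suffices to show that $\Sigma_n$ is realizable if and only if $n\in S$.

If $n\in S$, then we take $G$, $b$, and $\lambda$ from Lemma~\ref{lgroup}(ii). By Lemma~\ref{lsharp}, the algebras $\ZZ^\sharp$, $\one^\sharp$, and $W^\sharp$ realize $\Sigma_n$, with the maps \eqref{maps} and with the actions of $G$ on $\ZZ^\sharp$ and of $P$ on $\one^\sharp$.

Conversely, take any realization $M,N,C$ of $\Sigma_n$, and denote its homomorphisms by the names of the arrows. As we observed, (P1)--(P3) depend only on the lattices and maps carried by the scheme, so they hold. By (P1), every element of $M$ other than $o$ generates $M$. By (P2), the $\iota_p(M)$ generate $C$. Hence $b\neq\id$, since otherwise (E5) would give $\chi_1=\chi_3$, contradicting (P3).

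By (E5), the homomorphism $\tuple{\chi_1,\dots,\chi_4}\colon C\to M^4$ maps $\iota_p(M)$ onto $M_p$, and so it maps $C$ onto the algebra $E$ of Lemma~\ref{lrigid}. Every subuniverse of $E$ is the image of a subuniverse of $C$. Thus (P2) yields both hypotheses of Lemma~\ref{lrigid}. In particular, $b$ is of infinite order.

Let $G$ be the subgroup of $\Aut M$ generated by $b,s_1,\dots,s_4$. By (E2), $b$ is central in $G$. By (E3), the subgroup $\bar P$ of $\Aut N$ generated by the $\bar s_i$ is a quotient of $P$. Since $\pi$ is surjective, (E4) gives a homomorphism $\lambda\colon G\to\bar P$ with $\pi g=\lambda(g)\pi$ for all $g\in G$. It satisfies $\lambda(s_i)=\bar s_i$ and $\lambda(b)=\id$.

Pick $x\in M\setminus\set o$. We have $x\neq bx$ and $\pair x{bx}\in\ker\pi$, so $\con(x,bx)=\ker\pi$ by (P1). If $g\in\ker\lambda$, then $\pair x{gx}\in\ker\pi$, and Lemma~\ref{lrigid} shows that $g$ is a power of $b$. Hence $\ker\lambda=\tuple b$. Together with (E2), this is condition (iii) of Lemma~\ref{lgroup}. Thus $n\in S$, and part~\eqref{mainb} is proved.

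For part~\eqref{maina}, let $L$ be finite, and let $x\mapsto\rho_x$ be an isomorphism from $\pair La$ onto $\pair{\Cw A}{\Delta_A}$. Each membership $\pair uv\in\wcon(Z)$ is witnessed by finitely many elements and basic operations. Closing up in $\omega$ steps, we obtain a countable set $\mathcal F$ of basic operations and a countable subalgebra $A'$ of $\tuple{A;\mathcal F}$ with two properties. First, $A'$ contains a witness of each non-inclusion $\rho_x\not\subseteq\rho_y$. Second, whenever $u,v\in A'$ and $\pair uv\in\wcon(Z)$ for a finite $Z\subseteq(A')^2$, this is witnessed within $A'$ and $\mathcal F$. Then every finitely generated weak congruence of $A'$ is the restriction of some $\rho_x$. There are only finitely many of these, so every weak congruence of $A'$ is finitely generated. Thus $A'$ also represents $\pair La$.

Consequently, $\pair La$ is representable if and only if there exist an algebra on a subset of $\NN$ with countably many operations and weak congruences $\rho_x$, $x\in L$, of this algebra such that $\rho_a$ is the diagonal, $\rho_x\subseteq\rho_y$ is equivalent to $x\leq y$, and every finite set of pairs generates one of the $\rho_x$. The algebra and the relations can be coded by one function $\NN\to\NN$, and the conditions on them are arithmetical. This is a $\Sigma^1_1$ definition.
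\end{proof}

\end{document}
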